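# Streaming submodular matching without local ratio or duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin and Wajc gave a deterministic one-pass $(3+2\sqrt2)$-approximation for maximizing a monotone submodular function over the matchings, or $b$-matchings, of a graph. We prove their theorem with a simpler algorithm: store an edge if $\sqrt2$ times its marginal value exceeds the sum of the marginal values recorded for the stored edges that touch it, and finally match greedily in reverse order. Each of the two phases loses a factor $1+\sqrt2$, by a one-line count.

## 1. The theorem

The edges of a graph $G=(V,E)$ on $n$ vertices arrive in adversarial order. The objective $f:2^E\to\mathbb R_{\ge0}$ is monotone and submodular. That is, the marginal value $f(e\mid A)=f(A\cup\{e\})-f(A)$ is nonnegative and does not increase as $A$ grows. Given positive integers $b_v$, a *$b$-matching* is an edge set with at most $b_v$ edges at each vertex $v$.

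We use the model of Levin and Wajc [LW]. The algorithm may query $f$ only on sets of edges in its memory, and a value occupies one word of $O(\log n)$ bits. The ratio $W$ of the largest to the smallest nonzero marginal value is $n^{O(1)}$. The bound on $W$ is not needed for the approximation ratio.

**Theorem** ([LW, Theorem 1.1], with its extension to $b$-matchings). *There is a deterministic one-pass algorithm whose output is a matching $M$ satisfying*
$$f(O)\le(3+2\sqrt2)\,f(M)\qquad\text{for every matching }O.$$
*It uses one value query and $O(\log n)$ time per edge, $O(1+|M|\log n)$ words of memory, and $\tilde O(|M|)$ time after the stream ends. The same holds with $b$-matchings in place of matchings.*

### Previous results and proofs

Chakrabarti and Kale [CK] obtained the ratio $7.75$. The ratio $3+2\sqrt2\approx5.828$ of [LW] is, to my knowledge, still the best for deterministic algorithms. Hajiaghayi, Monemizadeh and Yang [HMY] recently obtained $4.525$ on simple graphs, using randomization, continuous greedy and two rounding stages. They also showed that no ratio below $3$ is possible.

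All proofs of the theorem that I know analyze a version of the local-ratio algorithm of Paz and Schwartzman [PS]. For matchings, this algorithm keeps vertex potentials $\phi$. An edge $e=uv$ with marginal value $w(e)$ enters the stored set $S$ if $w(e)>C(\phi_u+\phi_v)$. It then receives a second, *reduced* weight $g(e)=w(e)-\phi_u-\phi_v$, which is added to both potentials. The analysis compares three quantities with $g(S)$,
$$w(O\setminus S)\le 2C\,g(S),\qquad w(S)\le\frac{C}{C-1}\,g(S),\qquad g(S)\le w(M),$$
and then minimizes $2C+C/(C-1)$.

Levin and Wajc carry this out by fitting a dual solution to an exponential-size linear program. So do Chekuri and Quanrud [CQ], in the more general setting of inductively $k$-independent graphs. Garg, Jordan and Svensson [GJS] extend the method to matroid intersection. The simplest earlier proof I know is that of Huang and Sellier [HS]. It has no linear program, but it keeps the reduced weights and all three estimates, and it handles $b$-matchings with $b_v$ queues at each vertex.

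### What is new

We show that the local-ratio mechanism itself is unnecessary. Reduced weights are useful for linear objectives, where they let one avoid paying for the full weight of the stored set. But the submodular analysis pays for $f(S)=w(S)$ anyway, so we can charge everything directly to $w(S)$.

The resulting algorithm has a single weight function. The recursively defined $g$ disappears, along with the estimate relating $g(S)$ to $w(S)$. Two elementary counts remain, and they explain the constant as $(1+\sqrt2)^2$. Capacities need only a division by $b_v$. The proof uses no external results. The non-monotone algorithm and the lower bound of [LW] are separate results and are not treated here.

Several ideas are borrowed. The stack and the reverse greedy pass come from [PS]. Using marginal values at arrival as weights comes from [CK]. Comparing an edge with the total weight of its conflicts goes back to [FKMSZ, McG], where only conflicts with the current matching count. Our rule can be seen as a vertex-by-vertex version of Kuhnle's QuickStream [K] for a cardinality constraint $k$, which stores $e$ when $f(e\mid S)\ge f(S)/k$ and also has a two-factor analysis. Inequality (3) below is a greedy bound of the kind studied under the name *weighted inductiveness* in [KOHH].

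## 2. Proof for matchings

### The algorithm

Keep a stack $S$, initially empty. The *load* $\ell(v)$ of a vertex is the total weight of the stored edges at $v$, so initially it is $0$.

> **When $e=uv$ arrives,** define its weight and its price by
> $$w(e)=f(e\mid S),\qquad p(e)=\ell(u)+\ell(v).$$
> If $\sqrt2\,w(e)>p(e)$, push $e$ onto $S$ and add $w(e)$ to $\ell(u)$ and $\ell(v)$. Otherwise discard $e$.
>
> **At the end,** start with $M=\emptyset$ and scan $S$ from newest to oldest. Add each edge to $M$ if $M$ remains a matching. Output $M$.

The numbers $w(e)$ and $p(e)$ are nonnegative and are fixed when $e$ arrives. We write $w(A)$ and $p(A)$ for their sums over an edge set $A$. From now on, $S$ and $\ell$ denote the final stack and the final loads.

### The approximation ratio

Fix a matching $O$. We may assume $f(\emptyset)=0$, since subtracting $f(\emptyset)$ from $f$ leaves the run unchanged and only strengthens the claim.

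**From $f$ to $w$.** The weights of the stored edges telescope, so $f(S)=w(S)$. If we insert only the edges of $M\subseteq S$, in order of arrival, then by submodularity each contributes at least its weight. If we add the edges of $O\setminus S$ to the final $S$, then each contributes at most its weight. Together with monotonicity, this gives
$$w(M)\le f(M),\qquad f(O)\le f(S\cup O)\le w(S)+w(O\setminus S).\tag{1}$$

**The loss during the stream.** Every edge of $O\setminus S$ failed the test. Loads only grow, and $O$ uses each vertex at most once. Hence
$$\sqrt2\,w(O\setminus S)\;\le\;p(O)\;\le\;\sum_{v\in V}\ell(v)\;=\;2\,w(S).\tag{2}$$

**The loss in the greedy pass.** Every $s\in S\setminus M$ touches an edge of $M$ that arrived after $s$, and the price of that edge includes the term $w(s)$. Every edge of $M$ passed the test. Hence
$$w(S\setminus M)\;\le\;p(M)\;\le\;\sqrt2\,w(M).\tag{3}$$

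Combining (1), (2) and (3),
$$f(O)\;\le\;(1+\sqrt2)\,w(S)\;\le\;(1+\sqrt2)^2\,w(M)\;\le\;(3+2\sqrt2)\,f(M).$$

### Space and time

For any $t>0$, at most three stored edges at a given vertex have weight in $[t,2t)$. A fourth would face a price of at least $3t>\sqrt2\cdot2t$ and be discarded.

Stored edges have positive weight, so their weights lie in $L=1+\lfloor\log_2W\rfloor=O(\log n)$ such intervals. Every stored edge touches one of the $2|M|$ matched vertices. Therefore
$$|S|\le 6L\,|M|.$$

Keep the at most $2|S|$ nonzero loads in a balanced search tree, and remember the current value $f(S)$. This takes $O(1+|S|)$ words. After an initial query for $f(\emptyset)$, each arrival costs one query and $O(\log n)$ time. The test can be evaluated exactly as $2w(e)^2>p(e)^2$. The final scan marks matched vertices in the same tree and takes $O(|S|\log n)$ time. This proves the theorem for matchings. ∎

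## 3. Proof for $b$-matchings

Change the price of an arriving edge $e=uv$ to
$$p(e)=\frac{\ell(u)}{b_u}+\frac{\ell(v)}{b_v},$$
using the loads at its arrival. In the final scan, add an edge whenever $M$ remains a $b$-matching. Let $O$ be any $b$-matching. The proof of (1) is unchanged, and the three counts go through as follows.

- **Inequality (2).** At most $b_v$ edges of $O$ contain $v$, and $v$ contributes at most $\ell(v)/b_v$ to the price of each. So again $p(O)\le\sum_v\ell(v)=2w(S)$.

- **Inequality (3).** Every $s\in S\setminus M$ has an endpoint $v$ lying in $b_v$ edges of $M$ that arrived after $s$. The price of each of these edges includes the term $w(s)/b_v$. So again $w(S\setminus M)\le p(M)$.

- **Space.** At most $3b_v$ stored edges at $v$ have weight in $[t,2t)$, since one more would face a price of at least $3t$. Every edge of $S\setminus M$ touches a vertex $v$ that has $b_v$ edges in $M$, and the capacities of these vertices sum to at most $2|M|$. So $|S|\le(6L+1)|M|$.

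The ratio and the resource bounds follow as before. ∎

## 4. Two remarks

**Hypergraphs.** If edges have at most $k$ vertices, sum the price over all of them and replace $\sqrt2$ by $\sqrt k$ in the test. Then $\sum_v\ell(v)\le k\,w(S)$, and the same argument gives the ratio $(1+\sqrt k)^2$.

**The analysis is tight for this algorithm.** The following example is adapted from [LW, Appendix B]. Take a star with edges $d_1,\dots,d_r$. Attach a pendant edge $o_i$ to the leaf of each $d_i$, and a pendant edge $o_0$ to the centre. Put $c=1/\sqrt2$, let $a_i=(1+c)^{i-1}$ for $1\le i\le r$, and let $a_0=a_1+\dots+a_r$. Define the weighted coverage function
$$f(X)=\sum_{i\ge1:\;X\cap\{d_i,o_i\}\ne\emptyset}a_i\;+\;c\sum_{i\ge0:\;o_i\in X}a_i .$$

Present $d_1,\dots,d_r$ first, and then the edges $o_i$. Each $d_i$ has weight $a_i$ and price $\sqrt2(a_i-1)$, so it is stored. Each $o_i$ has weight $ca_i$ and price $a_i$, so it is discarded. The output $\{d_r\}$ has value $a_r$, while the matching $\{o_0,\dots,o_r\}$ has value $(1+\sqrt2)a_0$. Since $a_0/a_r\to1+\sqrt2$, the ratio tends to $3+2\sqrt2$.
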